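# Reachability of Communicating Timed Processes with Drifting Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider timed automata that exchange messages over unbounded FIFO channels, where each process has its own oscillator and rates may differ by a factor $\rho$. With perfect clocks, reachability over polyforest topologies is Ackermann-complete. Our main result is that any margin on the drift bound brings this down to PSPACE: given $\rho<\rho'$ in binary, one can establish in polynomial space either that the target is unreachable under drift $\rho$, or that it is reachable under drift $\rho'$. Polyforests without emptiness tests are the only topologies for which any algorithm can do this. We also characterize the topologies that are decidable without a margin. In particular, the pipeline $p\to q\to r$ is undecidable for every rational $\rho>1$. The upper bound rests on a result about Petri nets: every run can be replaced by one of exponential length, at the price of a small relative error.

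## 1 Introduction

Finite automata connected by unbounded FIFO channels can simulate Turing machines [5]. Their reachability problem is decidable exactly when the communication topology is a *polyforest* [20,14]. Krcál and Yi [13] replaced the finite automata by timed automata [3]. For this model, Clemente, Herbreteau, Stainer and Sutre [7] proved that polyforests remain the decidable topologies, as long as channels cannot be tested for emptiness. They also showed that the lag between a sender and a receiver behaves like a Petri net counter. By later results on Petri nets [17,8,16], the problem is therefore Ackermann-complete.

These results assume that all processes measure time at exactly the same rate. The usual assumption in distributed computing is that each process has one oscillator, whose rate varies within known bounds [15]. We write $\rho$ for the ratio of these bounds, so that $\rho=1$ is the model of [7]. We determine what can be verified under drift, for every topology.

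| Topology | Exact, for $\rho>1$ | Up to a margin |
|---|---|---|
| Test-free polyforest with no path $p\to q\to r$ | decidable | PSPACE-complete |
| Any other test-free polyforest | undecidable | PSPACE-complete |
| Any other topology | undecidable | undecidable |

*Reachability up to a margin.* A drift bound is a tolerance, and its exact value is rarely significant. The *margin problem* takes a system and rationals $1\le\rho<\rho'$. It asks for a true statement among "the target is unreachable under drift $\rho$" and "the target is reachable under drift $\rho'$". We solve it in polynomial space over all test-free polyforests, with the topology in the input and all numbers in binary. This is the complexity of a single timed automaton. Taking $\rho=1$ shows that the Ackermannian cost of perfect clocks is due entirely to systems that an exponentially small drift makes unsafe.

The main ingredient concerns counter automata without zero tests. If such an automaton, with $s$ locations and $d$ counters, has a run, then it has an approximate run with relative error $\delta$ and length $(2sd/\delta)^{O(d^3)}$.

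Emptiness tests, which model urgent receptions, behave differently. Two processes joined by one testable channel are decidable with perfect clocks [13]. With drift they are undecidable, however wide the margin.

*Exact reachability.* The margin cannot be dropped. For every rational $\rho>1$, reachability is decidable if, and only if, the topology is a test-free polyforest in which no process has both an incoming and an outgoing channel. Thus the characterization of [7] fails under arbitrarily small drift.

*Related work.* Channels whose messages carry clocks are studied in [1,6], again with perfect clocks. Akshay et al. [2] give each process its own local time, in a model without channels, and show that the existential behaviours are regular when rates are unrestricted. If every *clock* drifts independently, one obtains initialized rectangular automata, which translate into timed automata [10]. That translation does not apply when clocks share an oscillator.

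Puri [21] analyses infinitesimal drift in timed automata. Fränzle [9] uses perturbations to verify robust hybrid systems over bounded state spaces, whereas our channels and lags are unbounded. Undecidability that survives another notion of robustness appears in [11]. Counters with unbounded losses have a decidable reachability problem [18], unlike the counters with bounded relative error used below.

We borrow several techniques: ticks, rescheduling and the view of lags as counters [7], rendezvous interleavings on polytrees [20,12], a hierarchy of thresholds in the style of Rackoff [22], clocks that wrap around to store values [10], and counting with an unknown constant, as in parametric timed automata [4].

*Outline.* Sec. 2 defines the model. Sec. 3 gives the result on counter automata. Sec. 4 treats the margin problem and Sec. 5 the exact problem. Sec. 6 lists open questions. Three technical lemmas are proved in the appendix.

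## 2 Communicating Timed Processes with Drift

A *topology* $\mathcal T=\langle P,C,E\rangle$ consists of $n=|P|$ processes, channels $C\subseteq P\times P$, and *testable* channels $E\subseteq C$. It is *test-free* if $E=\emptyset$. It is a *polyforest* if it has no undirected cycle, where self-loops and pairs of opposite channels count as cycles. A *polytree* is a connected polyforest.

A *system* $\mathcal S$ assigns to each process $p$ a timed automaton $\mathcal B^p$ with private clocks and integer constants written in binary. An action of $p$ is internal, or sends a message on an outgoing channel, or receives the first message of an incoming channel, or checks that a testable incoming channel is empty. Actions take no time.

**Definition 1.** *Let $\rho\ge1$. In a delay of real duration $d$, each process $p$ advances all its clocks by some $d_p$ with $d_p\le d\le\rho d_p$. A* $\rho$-run *is a finite sequence of actions and delays from initial to final locations, with all clocks zero and all channels empty at both ends.*

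Up to the choice of the real time unit, rates in $[1-\epsilon,1+\epsilon]$ correspond to $\rho=(1+\epsilon)/(1-\epsilon)$. The acceptance condition is that of [7]. Since clocks must be zero at the end, it lets processes require simultaneous termination.

**Definition 2.** *The* $\rho$-reachability problem *asks whether $\mathcal S$ has a $\rho$-run. The* margin problem *asks, given $\mathcal S$ and rationals $1\le\rho<\rho'$, to output a true statement among "$\mathcal S$ has no $\rho$-run" and "$\mathcal S$ has a $\rho'$-run".*

*Local runs.* A *local run* of $p$ is a run of $\mathcal B^p$ from an initial to a final location, with zero clocks at both ends. Its duration is $D_p$. Its *events* are its actions, its start and its end. Each event $e$ has a local date $t(e)\in[0,D_p]$.

A *rescheduling* is an increasing bijection $\varphi$ of $\mathbb R$ with $\varphi(0)=0$ and $\varphi(t+1)=\varphi(t)+1$. It preserves every comparison between a difference of dates and an integer. Applying it to the dates of a local run therefore gives a local run with the same transitions.

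A *$\rho$-schedule* of a local run is a map $f_p$ on $[0,D_p]$ with $f_p(0)=0$ and all slopes in $[1,\rho]$. It converts local time into real time. We write
$$Z_p=f_p(D_p),\qquad T(e)=f_p(t(e)),\qquad R(e)=Z_p-T(e)$$
for the total, elapsed and remaining real time.

*Timings.* Let $\mathcal T$ be a test-free polyforest. A family of local runs *matches* if, on each channel, the word sent equals the word received. A *message* is then a pair $(e,e')$ of a transmission and its reception. A *$(\rho,\kappa)$-timing* is a matching family with $\rho$-schedules such that, for all processes $p,q$ and all messages $(e,e')$,
$$Z_p\le\kappa Z_q,\qquad T(e)\le\kappa\,T(e'),\qquad R(e')\le\kappa\,R(e).$$

A $\rho$-run gives a $(\rho,1)$-timing by linear interpolation. Conversely, a $(\rho,1)$-timing gives a $\rho$-run: sort the actions by $T$, and break ties between processes in topological order. The next lemma pays for $\kappa>1$ with additional drift.

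**Lemma 1 (Alignment Lemma).** *The local runs of a $(\rho,\kappa)$-timing also carry a $(\rho\kappa^{4n},1)$-timing.*

*Proof.* If some $Z_p$ is zero, all are, and there is nothing to prove. Otherwise number the processes $0,\dots,n-1$ in topological order, and put
$$\lambda_p=\kappa^{2p},\qquad g_p(T)=\frac{\lambda_pT}{\lambda_pT+Z_p-T}.$$
The map $g_p$ sends $[0,Z_p]$ onto $[0,1]$. A message $(e,e')$ from $p$ to $q$ satisfies $\lambda_pT(e)R(e')\le\lambda_qT(e')R(e)$, which is equivalent to $g_p(T(e))\le g_q(T(e'))$.

The derivative of $g_p$ lies between $1/(\lambda_pZ_p)$ and $\lambda_p/Z_p$. Let $\Lambda=\kappa^{2n-2}$ and $Z=\max_pZ_p$. The schedules $\Lambda Z\cdot(g_p\circ f_p)$ have the same total, and their slopes lie in $[1,\rho\kappa\Lambda^2]$. ∎

## 3 Short approximate runs of counter automata

Let $G$ be a directed multigraph with $s$ vertices, in which each edge is unlabelled or labelled by one element of a set $P$ of size $n$. Let $C\subseteq P\times P$ be arbitrary. For a path $e_1\cdots e_\ell$ and a position $0\le i\le\ell$, let $x_p(i)$ and $y_p(i)$ count the edges labelled $p$ in $e_1\cdots e_i$ and in $e_{i+1}\cdots e_\ell$, respectively. The path is *$\kappa$-balanced* if
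$$x_p(i)\le\kappa\,x_q(i)\quad\text{and}\quad y_q(i)\le\kappa\,y_p(i)\qquad\text{for all }(p,q)\in C\text{ and all }i.$$
Its *weight* is its number of labelled edges.

We shorten a balanced path by deleting about half of its cycles. The error of this operation decreases polynomially with the weight, so the errors of repeated halvings have a small sum, however long the initial path is. Put
$$g=2+(2n+2)(n^2+1),\qquad c_1=6n(g+n),\qquad c_2=s^2+ns.$$
The following lemma is proved in Appendix A.

**Lemma 2 (Halving Lemma).** *Let $1\le\kappa\le2$. Consider a $\kappa$-balanced path of weight $N$, and suppose that $H=\lfloor N^{1/g}\rfloor\ge6c_1c_2$. Then there is a $\kappa(1+1/H)^3$-balanced path with the same endpoints and weight at most $2N/3$.*

**Theorem 1.** *Let $0<\delta\le1$. If two vertices are joined by a $1$-balanced path, then they are joined by a $(1+\delta)$-balanced path of length $(2sn/\delta)^{O(n^3)}$.*

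*Proof.* Let $H_0=\max(6c_1c_2,\lceil24g/\delta\rceil)$. Apply Lemma 2 as long as the weight is at least $H_0^g$.

After any number of applications, index them backwards by $k=0,1,\dots$. Application $k$ starts from weight at least $(3/2)^kH_0^g$, so it has $H\ge2^{\lfloor k/(2g)\rfloor}H_0$. The values $1/H$ thus sum to at most $4g/H_0$. The accumulated factor is at most $\exp(12g/H_0)\le1+\delta\le2$, so the lemma remains applicable.

The process ends with weight below $H_0^g$. Deleting unlabelled cycles preserves balance and leaves at most $sH_0^g$ edges. ∎

Consider now a counter automaton without zero tests, with unit increments and decrements and with zero initial and final counters. Take as labels the operations `x--` and `x++`, and let $C$ contain the pair (`x--`, `x++`) for each counter. The runs are exactly the $1$-balanced accepting paths.

**Corollary 1.** *If such an automaton with $s$ locations and $d$ counters has a run, then it has an accepting control path of length $(2sd/\delta)^{O(d^3)}$ with the following property. For each counter, every prefix has at most $1+\delta$ times as many decrements as increments, and every suffix has at most $1+\delta$ times as many increments as decrements.*

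## 4 Decidability up to a margin

We first solve the margin problem over test-free polyforests. Adding unused channels changes nothing, so we assume that the topology is a polytree.

Relative errors leave little room near the two ends of a run. The next lemma, proved in Appendix B.1, moves events away from them.

**Lemma 3 (Separation Lemma).** *Given $\mathcal S$ and rationals $1\le\rho<\rho'$, one can compute in polynomial time a rational $\theta>0$ with the following property. If $\mathcal S$ has a $(\rho,1)$-timing, then it has a $(\rho',1)$-timing in which every $T(e)$ and every $R(e)$ is zero or at least $\theta$.*

*From timed automata to tick automata.* Given $\rho<\rho'$, choose an integer $K\ge2$ of polynomial bit size such that $\delta=1/K$ satisfies
$$\rho(1+\delta)^{4n(n+1)+2}\le\rho'.$$
Let $\rho_1=\rho(1+\delta)$ and $\rho_2=\rho(1+\delta)^2$. Let $\theta$ be given by Lemma 3 for $\rho$ and $\rho_1$, and put $h=\theta/(K+1)$.

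We insert *ticks* into local runs. For an action $e$, let $x(e)$ and $y(e)$ be the numbers of ticks before and after it. Let $W^p$ be the set of untimed words obtained from local runs of $p$ under the following rules.

1. Each tick comes between $h/\rho_2$ and $h$ local time units after the previous tick, or after the start if it is the first.
2. No time elapses after the last tick, or at all if there is no tick.
3. Each action $e$ has $t(e)=0$ or $x(e)>K$. It also has $y(e)=0$ or $y(e)>K$.

These rules are enforced by one more clock and by counting up to $K+1$ in the finite control. After scaling constants to integers, the region construction [3] gives a finite automaton $\mathcal A^p$ for $W^p$. Its states have polynomial size, and its transitions can be checked in polynomial space.

*From tick automata to balanced paths.* Let $G$ be the product of the $\mathcal A^p$ in which a transmission and its reception form one edge, while ticks and internal actions are performed by one process alone. A tick of $p$ is labelled $p$, and other edges are unlabelled. A path is *accepting* if it leads from initial to final states. Balance refers to the set $C$ of channels.

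Every matching family of words can be interleaved in this rendezvous fashion [20,12]. Indeed, suppose that the next letter of each unfinished process is a communication, and let each such process point to its partner, which is also unfinished. In a tree, two processes must point to each other. They share only one channel, so their next letters match.

**Proposition 1.** *(a) If $\mathcal S$ has a $\rho$-run, then $G$ has a $1$-balanced accepting path. (b) If $G$ has a $(1+\delta)$-balanced accepting path, then $\mathcal S$ has a $\rho'$-run.*

*Proof.* (a) Take a $(\rho_1,1)$-timing as in Lemma 3. Its total $Z$ is zero or at least $(K+1)h$. Multiply all schedules by a common factor in $[1,1+\delta]$ so that $Z$ becomes a multiple of $h$. Insert ticks at the real dates $h,2h,\dots,Z$, each before the actions with the same date. Then $x(e)=\lfloor T(e)/h\rfloor$ and $y(e)=\lceil R(e)/h\rceil$. We obtain matching words $w_p\in W^p$ with equally many ticks, and $x(e)\le x(e')$ for each message $(e,e')$.

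For each channel $(p,q)$ and each tick number $j$, add a dummy message. Process $p$ sends it just before its $j$-th tick. Process $q$ receives it just before the first message sent on this channel after that tick, or at the end of $w_q$ if there is none. Dummy receptions on a channel are kept in order.

The words still match, and the $j$-th dummy reception follows the $j$-th tick of $q$. Interleave the words with rendezvous and erase the dummies. The resulting path has $x_p(i)\le x_q(i)$ at all positions. Since the totals are equal, it also has $y_q(i)\le y_p(i)$.

(b) The projections of the path come from matching local runs with ticks. Schedule the $j$-th tick of each process at $jh$, and interpolate linearly. By rules 1–3, these are $\rho_2$-schedules, and every action satisfies
$$h\,x(e)\le T(e)\le(1+\delta)h\,x(e),\qquad \frac{h\,y(e)}{1+\delta}\le R(e)\le h\,y(e).$$
Balance gives $T(e)\le(1+\delta)^2T(e')$ and $R(e')\le(1+\delta)^2R(e)$ for each message. Balance at the two ends of the path shows that adjacent processes have totals within a factor $1+\delta$. As the topology is connected, we have a $(\rho_2,(1+\delta)^{n+1})$-timing. Lemma 1 turns it into a $\rho'$-run. ∎

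**Theorem 2 (Complexity).** *The margin problem over test-free polyforests is PSPACE-complete. Moreover, a system with a $\rho$-run has a $\rho'$-run with at most exponentially many actions.*

*Proof.* The graph $G$ has exponentially many vertices, so the length bound of Theorem 1 is exponential. We decide whether $G$ has a $(1+\delta)$-balanced accepting path within this bound. To do so, guess the total number of ticks of each process. Then guess the path edge by edge, keeping the $x_p$ and $y_p$ in binary. By Savitch's theorem, this can be done in deterministic polynomial space.

If the path exists, $\mathcal S$ has a $\rho'$-run with the same actions, by Proposition 1(b). Otherwise $\mathcal S$ has no $\rho$-run, by Proposition 1(a) and Theorem 1. Hardness holds for one process, where drift has no effect [3]. ∎

The *critical drift* $\rho^*$ of $\mathcal S$ is the infimum of the $\rho$ for which $\mathcal S$ has a $\rho$-run. A margin query shows $\rho^*\ge\rho$ or $\rho^*\le\rho'$. Querying the two trisection points of an interval shrinks it by a third, which gives the following.

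**Corollary 2.** *Given a system over a test-free polyforest, a rational $U\ge1$, and $k$ in unary, $\min(\rho^*,U)$ can be computed within $2^{-k}$ in polynomial space.*

*From counter automata to timed automata.* Both of our undecidability proofs use the following construction. Let $\rho=\alpha/\beta$ with integers $\alpha>\beta\ge1$.

A process $p$ chooses $\theta_p\in(0,1)$ and $k\ge0$. For $j=0,\dots,k$, it sends a *probe* at local date $j\beta$ and a *beat* at local date $j\beta+\theta_p$. It terminates at the last beat. Two clocks of period $\beta$ suffice for this.

A process $q$ receives these messages. For $j\ge1$, *round $j$* is the interval between its receptions of beats $j-1$ and $j$. Let $\xi_j$ be the local time of $q$ between its receptions of probe $j$ and beat $j$. Using guards, $q$ can require a round to be *short* (local length $\beta$) or *long* (local length $\alpha$), or it can leave the round *free*.

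The *phase* of an instant is the fractional part of $-t$, where $t$ is the local time of $q$ since the first beat. A *register* is a clock that is reset whenever it reaches $1$, and its value is the phase of these resets. One reference register holds $0$. Process $q$ can recognize the instants whose phase is in a register, and it can store the current phase. It can also compare two registers during a free round, by observing whether they are reset together.

A *step* from a register value $w$ consists of two rounds. The first is free, and $q$ checks that it ends at phase $w$. The second, say round $j$, is short or long, so it too ends at phase $w$. In this round $q$ stores the phase of the probe. It checks that no instant of phase $0$ lies between the probe (included) and the beat (excluded). The stored value is then $w+\xi_j<1$.

When we construct runs, $p$ has slope $\rho$ after the first beat, and beats are received when sent. Every round then has real length $\alpha$. By choosing a constant slope, $q$ can give a free round any local length in $[\beta,\alpha]$, and so end it at any phase. Process $q$ accepts at the last beat.

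*Emptiness tests.* With a margin, steps are imprecise, so we need counters that tolerate errors. A control path of a counter automaton with zero tests is *$\nu$-plausible* if the following holds for each zero test. Since the previous test of that counter, or since the start, the numbers $u$ of its increments and $v$ of its decrements satisfy $u\le\nu v$ and $v\le\nu u$. The next lemma is proved in Appendix B.2.

**Lemma 4 (Tower Lemma).** *Given a two-counter machine $\mathcal M$ and an integer $\nu\ge2$, one can construct a counter automaton $\mathcal C$ as follows. If $\mathcal M$ halts, then $\mathcal C$ has a $1$-plausible accepting path. Otherwise it has no $\nu$-plausible accepting path.*

**Proposition 2.** *Fix rationals $1<\rho\le\rho'$. Over one testable channel $p\to q$, no algorithm distinguishes the systems that have a $\rho$-run from those that have no $\rho'$-run.*

*Proof.* Take $\mathcal C$ from Lemma 4 with $\nu\ge\rho'^2$. Process $q$ follows an accepting path of $\mathcal C$, with two registers for each counter, both initially $0$. An increment advances the first register by a short step. A decrement does the same to the second. A zero test checks that they are equal. Moreover, $q$ tests the channel for emptiness before each reception, with no delay in between. Every message is thus received at the real date when it is sent.

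In a $\rho'$-run, every $\xi_j$ therefore lies in $[\theta_p/\rho',\rho'\theta_p]$. Between two zero tests, the two registers advance by the same amount. So the path is $\nu$-plausible, and $\mathcal M$ halts.

Conversely, let $\mathcal M$ halt. Follow a $1$-plausible path, giving $q$ slope $\rho$ in short rounds. Every step adds exactly $\theta_p$. If $\theta_p$ is small enough, no register overflows, and we obtain a $\rho$-run. Since halting is undecidable [19], the claim follows. ∎

Outside polyforests, reachability is undecidable already for processes without clocks [20,14], on which drift has no effect. Proposition 2 applies to every polyforest with a testable channel, by leaving the other processes idle. Together with Theorem 2, this gives the first characterization.

**Theorem 3 (Decidability up to a margin).** *The margin problem over a topology $\mathcal T$ is solvable if and only if $\mathcal T$ is a test-free polyforest. The same holds for any fixed rationals $1<\rho<\rho'$.*

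## 5 Decidability of exact reachability

Throughout this section, $\rho=\alpha/\beta>1$ is fixed.

*Processes that relay messages.* Under an exact drift bound, a third process can take over the role of the emptiness test.

**Proposition 3.** *The $\rho$-reachability problem is undecidable over the test-free topology $p\to q\to r$.*

*Proof.* We use $p$, rounds, registers and steps as in Sec. 4. Process $q$ forwards every message to $r$ without delay. Process $r$ chooses $\theta_r\in(0,1)$. It receives probe $j$ at local date $j\alpha$ and beat $j$ at local date $j\alpha+\theta_r$, and it terminates at the last beat.

Consider a $\rho$-run of real duration $Z$. Let $T_j$ and $U_j$ be the real dates at which $q$ forwards beat $j$ and probe $j$. After beat $j$, the remaining local time is $(k-j)\beta$ for $p$ and $(k-j)\alpha$ for $r$. Hence
$$(k-j)\alpha\le Z-T_j\le\rho(k-j)\beta=(k-j)\alpha,$$
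and every round has real length $\alpha$. The same argument for the probes gives
$$\theta_r\le T_j-U_j\le\rho\theta_p.$$
Counting from the start instead gives $\theta_p\le T_0\le\rho\theta_r$.

In a long round, $q$ must have slope $1$ throughout, so $\xi_j\ge\theta_r$. In a short round it must have slope $\rho$, so $\xi_j\le\theta_p\le\rho\theta_r$.

To *advance* a register, $q$ makes $\alpha$ successive long steps from its value. Separately, it makes $\beta$ successive short steps from the same value. It checks that the two results are equal, and stores the result. The amount added is at least $\alpha\theta_r$ and at most $\beta\rho\theta_r=\alpha\theta_r$. So every advance adds the same positive constant.

Process $q$ simulates a two-counter machine. Each counter is represented by one register for its increments and one for its decrements, and it is zero exactly when they are equal. If there is a $\rho$-run, the machine halts.

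Conversely, suppose that it halts. Take $\theta$ small enough to avoid overflow, and let $\theta_r=\theta$ and $\theta_p=\rho\theta$. Until the first beat, give $p$ slope $1$ and $r$ slope $\rho$. Afterwards, give $p$ slope $\rho$ and $r$ slope $1$. Both then handle beat $j$ at $T_j=\rho\theta+j\alpha$. For $j\ge1$, probe $j$ is sent at $T_j-\rho^2\theta$ and is due at $r$ at $T_j-\theta$. Process $q$ forwards it at the former date in short rounds, and at the latter date otherwise. Short steps add $\rho\theta$ and long steps add $\theta$, so all checks succeed. ∎

*Processes that only send or only receive.* Here we reduce to *communicating tick automata*, that is, finite automata with channels that perform all their ticks simultaneously. Their reachability problem is decidable over test-free polyforests [7, Theorem 3].

**Proposition 4.** *The $\rho$-reachability problem is decidable over test-free polyforests with no directed path of two channels.*

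*Proof.* Call a process a *receiver* if it has an incoming channel, and a *sender* otherwise. Every channel goes from a sender to a receiver. We first put runs into a normal form.

Consider a $(\rho,1)$-timing with total $Z$, so that $D_p\le Z\le\rho D_p$ for all $p$. We may give each sender $p$ its earliest schedule with total $Z$, and each receiver $q$ its latest:
$$f_p(t)=\max\bigl(t,\;Z-\rho(D_p-t)\bigr),\qquad f_q(t)=\min\bigl(\rho t,\;Z-(D_q-t)\bigr).$$
The *anchors* of a process $p$ are the dates in $[0,D_p]$ of the form $j$ or $D_p-j$, with $j\in\mathbb Z$. For a message $(e,e')$ from $p$ to $q$, let $t^-$ be the last anchor of $p$ not after $e$, and let $t^+$ be the first anchor of $q$ not before $e'$. Then
$$f_p(t^-)\le f_q(t^+),\quad\text{strictly unless both events lie on anchors.}\tag{1}$$

Let $z=(Z,(D_p)_{p\in P})$. Multiplied by $\beta$, the conditions (1) and $D_p\le Z\le\rho D_p$ are conjunctions of comparisons between integers and linear forms in $z$. These forms have integer coefficients in $[-\alpha,\alpha]$. Call two vectors equivalent if they agree on all comparisons of such forms with integers. Up to integer translations there are finitely many classes, each defined by finitely many rational linear constraints. So we can compute, from $n$ and $\alpha$, an integer $W$ such that every class meets $\frac1W\mathbb Z^{n+1}$.

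Replace $z$ by such a point $z'$ of its class. The durations $D_p$ and $D_p'$ have the same integer part, and they are both integers or both not. Hence some rescheduling maps $D_p$ to $D'_p$, and so anchors to anchors. We choose it to move each remaining event of a sender very close to the preceding anchor, and each remaining event of a receiver very close to the next anchor.

The earliest and latest schedules for $z'$ still satisfy (1), and they map anchors to multiples of $h=1/(\beta W)$. We can therefore arrange that senders act only in real intervals $[jh,jh+h/2)$, and receivers only in intervals $(jh-h/2,jh]$, where $jh$ is the image of the relevant anchor. By (1), no message is received before it is sent. We have obtained a $\rho$-run whose duration is a multiple of $h$.

Now let every process cycle through three slots separated by ticks. In the first slot no time elapses. In the second only senders act, and in the third only receivers act. Each of the last two slots lasts between $h/(2\rho)$ and $h/2$ local time units. Processes start and end in a first slot. Their region automata form a system of communicating tick automata, and every run in the normal form above gives a run of this system.

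Conversely, take a run of the tick system, and schedule each second and third slot over real length $h/2$. Every message is received in a later slot than it is sent, or in the same slot of length zero. This is a $(\rho,1)$-timing. ∎

Propositions 3 and 4, Proposition 2 with $\rho'=\rho$, and the untimed undecidability outside polyforests cover all topologies.

**Theorem 4 (Exact decidability).** *Let $\rho>1$ be rational. The $\rho$-reachability problem over a topology $\mathcal T$ is decidable if and only if $\mathcal T$ is a test-free polyforest with no directed path of two channels.*

## 6 Conclusions and future work

Under drift, the exact problem is decidable on fewer topologies than with perfect clocks. Any margin restores all test-free polyforests, and lowers the complexity to that of one timed automaton.

Three questions remain. Corollary 2 approximates the critical drift but does not decide whether it equals $1$, which is the analogue of Puri's problem [21]. Proposition 3 uses simultaneous termination, so the exact frontier may differ under weaker acceptance conditions. Finally, we do not know whether the exponent $O(n^3)$ of Theorem 1 is optimal.

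## References

1. P. A. Abdulla, M. F. Atig, and S. Krishna. Communicating timed processes with perfect timed channels. arXiv:1708.05063, 2017.
2. S. Akshay, B. Bollig, P. Gastin, M. Mukund, and K. Narayan Kumar. Distributed timed automata with independently evolving clocks. In *CONCUR*, 2008.
3. R. Alur and D. Dill. A theory of timed automata. *TCS*, 126(2):183–235, 1994.
4. R. Alur, T. A. Henzinger, and M. Y. Vardi. Parametric real-time reasoning. In *STOC*, 1993.
5. D. Brand and P. Zafiropulo. On communicating finite-state machines. *J. ACM*, 30(2):323–342, 1983.
6. L. Clemente. Decidability of timed communicating automata. arXiv:1804.07815, 2018.
7. L. Clemente, F. Herbreteau, A. Stainer, and G. Sutre. Reachability of communicating timed processes. In *FoSSaCS*, 2013. arXiv:1209.0571.
8. W. Czerwiński and Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. In *FOCS*, 2021.
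9. M. Fränzle. Analysis of hybrid systems: An ounce of realism can save an infinity of states. In *CSL*, 1999.
10. T. A. Henzinger, P. W. Kopke, A. Puri, and P. Varaiya. What's decidable about hybrid automata? *JCSS*, 57(1):94–124, 1998.
11. T. A. Henzinger and J.-F. Raskin. Robust undecidability of timed and hybrid systems. In *HSCC*, 2000.
12. A. Heußner, J. Leroux, A. Muscholl, and G. Sutre. Reachability analysis of communicating pushdown systems. *LMCS*, 8(3:23), 2012.
13. P. Krcál and W. Yi. Communicating timed automata: The more synchronous, the more difficult to verify. In *CAV*, 2006.
14. S. La Torre, P. Madhusudan, and G. Parlato. Context-bounded analysis of concurrent queue systems. In *TACAS*, 2008.
15. L. Lamport. Time, clocks, and the ordering of events in a distributed system. *CACM*, 21(7):558–565, 1978.
16. J. Leroux. The reachability problem for Petri nets is not primitive recursive. In *FOCS*, 2021.
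17. J. Leroux and S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In *LICS*, 2019.
18. R. Mayr. Undecidable problems in unreliable computations. *TCS*, 297:337–354, 2003.
19. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
20. J. K. Pachl. Reachability problems for communicating finite state machines. Research Report CS-82-12, University of Waterloo, 1982.
21. A. Puri. Dynamical properties of timed automata. *Discrete Event Dynamic Systems*, 10:87–113, 2000.
22. C. Rackoff. The covering and boundedness problems for vector addition systems. *TCS*, 6:223–231, 1978.

## A Proof of the Halving Lemma

We mark a small set of edges to be kept, and halve each stretch between marked edges.

*Halving one stretch.* Let a path have $z_p$ edges labelled $p$, for each $p$. We claim that some path with the same endpoints has counts $z'_p$ with
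$$z_p/2\le z'_p\le\min(z_p,\;z_p/2+c_2).\tag{2}$$
Cut the path at the first visit of each vertex. Remove simple cycles from each of the at most $s$ segments until it is simple. What remains has fewer than $s^2$ edges and visits the same vertices, so any of the removed cycles can be put back.

Let $v_1,\dots,v_k\in\mathbb N^P$ be the count vectors of these cycles. The polytope $\{\lambda\in[0,1]^k:\sum_j\lambda_jv_j=\frac12\sum_jv_j\}$ is nonempty. Take one of its vertices, which has at most $n$ non-integer coordinates. Putting back the cycles with $\lambda_j>0$ gives (2).

*Choosing a scale.* Let $e_1\cdots e_\ell$ be the path of the lemma. For $q,r\in P$, put
$$\mu_{q,r}=\max_i\min\bigl(x_q(i),y_r(i)\bigr).$$
There are $n^2$ such numbers. So for some $0\le k\le n^2$, none of them lies strictly between
$$A=H^{2+(2n+2)k}\quad\text{and}\quad B=AH^{2n+2}.$$
Note that $B\le H^g\le N$. Define thresholds $K_j=B/H^{2j}$ for $1\le j\le n$. Thus $K_n=AH^2$.

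*Releasing labels.* We read the path from left to right and *release* the labels one at a time. At stage $j$, advance, possibly by zero edges, to the first position where some unreleased label $q$ has $x_q\ge K_j$. Release $q$ and call this position $a_q$. If there is no such position, put $a_q=\ell$ for all remaining labels and stop.

Counts grow by at most one per edge. Hence, when stage $j$ moves to a new position, all labels still unreleased at that stage have count at most $K_j$ there. This gives:

- (i) $x_q(a_q)\le K_1$ for all $q$.
- (ii) If $a_q<\ell$, then $x_q(a_q)\ge AH^2$.
- (iii) If $a_q<a_{q'}$, then $x_{q'}(a_{q'})\le x_q(a_q)/H^2$.

For (iii), if $q$ is released at stage $j$, then $a_{q'}$ is first reached at a later stage, whose threshold is at most $K_j/H^2$. Reading from right to left, with $y$ in place of $x$, defines positions $b_r$ with the symmetric properties.

*Marks.* We mark three kinds of edges.

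- The *forward marks* of $q$ are the edges $e_i$ with $i\le a_q$ labelled by $q$ or by some $p$ with $(p,q)\in C$. By balance, there are at most $3n\,x_q(a_q)$ of them.
- The *backward marks* of $r$ are the edges $e_i$ with $i>b_r$ labelled by $r$ or by some $p$ with $(r,p)\in C$. By balance, at most $3n\,y_r(i)$ of them lie after any position $i$.
- The *grid marks* are the edges whose rank among the edges with the same label, from the left or from the right, has the form $\lceil(1+1/H)^j\rceil$ with $j\ge0$. Since $N<H^{2g}$, there are at most $2n(1+H\log_2N)\le6ngA$ of them.

In total there are at most $c_1K_1\le c_1N/H^2$ marked edges.

A *stretch* is a maximal sequence of consecutive unmarked edges. A *cut* is a position that is not strictly inside a stretch. Each $a_q$ is a cut: either it equals $\ell$, or the edge $e_{a_q}$ carries a label released at $a_q$. Because of the grid marks, a stretch starting at position $i$ contains at most $x_p(i)/H$ edges labelled $p$.

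**Claim.** *If $i>a_q$, then at most $c_1x_q(i)/H^2$ of the edges $e_{a_q+1},\dots,e_i$ are marked.*

Put $X=x_q(i)/H^2$. By (ii), $X\ge A$, so the grid marks contribute at most $6ngX$. By (iii), the forward marks of each label contribute at most $3nX$. For the backward marks of a label $r$, there are two cases.

- Suppose $\mu_{q,r}\le A$. Since $x_q(a_q)>A$, we have $y_r(a_q)\le A$. So at most $3nA\le3nX$ of these marks lie after $a_q$.
- Suppose $\mu_{q,r}\ge B$, attained at position $i_0$. If any of these marks occurs up to position $i$, then $i>b_r$, and so $y_r(i)\le K_1<B\le y_r(i_0)$. Hence $i>i_0$ and $x_q(i)\ge B$. There are at most $3nK_1\le3nX$ of these marks.

The sum is at most $6ngX+6n^2X=c_1X$, which proves the claim.

*The new path.* Replace each stretch according to (2). Cuts remain positions of the new path, whose prefix counts we denote by $x'$. At every cut, $x'_p\ge x_p/2$. If there are $M$ marked edges, the new weight is at most
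$$N/2+M+nc_2(M+1)\le N/2+3nc_1c_2N/H^2\le2N/3.$$

Fix $(p,q)\in C$ and write $a=a_q$. Up to position $a$, all edges labelled $p$ or $q$ are marked, and by (2) no new ones appear. So $x'_p\le\kappa x'_q$ holds there.

Let $i>a$ be a cut, and let $m$ be the number of marked edges between $a$ and $i$. By (2),
$$x'_q(i)\ge\frac{x_q(a)+x_q(i)}2,\qquad x'_p(i)\le\frac{x_p(a)+x_p(i)}2+m+c_2(m+1).$$
By the claim and the assumption $H\ge6c_1c_2$,
$$m+c_2(m+1)\le3c_1c_2\,x_q(i)/H^2\le x'_q(i)/H.$$
Balance of the old path at $a$ and at $i$ now gives $x'_p(i)\le\kappa(1+1/H)\,x'_q(i)$.

Within the replacement of a stretch starting at a cut $i\ge a$, the count $x'_p$ grows by at most $x_p(i)/H\le2x'_p(i)/H$, and $x'_q$ does not decrease. Hence $x'_p\le\kappa(1+1/H)^3x'_q$ at all positions.

The construction is symmetric under reversing both the path and the pairs of $C$. The same argument therefore proves the inequalities on suffixes. ∎

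## B Proofs of Section 4

### B.1 Proof of the Separation Lemma

Choose a rational $0<\gamma\le1/(10\rho')$ of polynomial bit size such that
$$\kappa=\frac{1+5\rho'\gamma}{1-5\rho'\gamma}\quad\text{satisfies}\quad\rho\kappa^{4n(n+1)}\le\rho'.$$
Let $\ell_p$ be the fractional part of $D_p$. When $\ell_p$ is small, a rescheduling cannot treat the start and the end of the local run independently. We therefore enlarge small durations one scale at a time.

*One magnification.* Take a $(\sigma,1)$-timing with $\sigma\le\rho'$. Let $a\ge0$, $0<b\le\gamma$ and $\lambda\ge1$ satisfy $\lambda a\le\gamma b$. Assume that every process is *near*, meaning $\ell_p\le a/\rho'$, or *far*, meaning $\ell_p\ge b/\gamma$. Define the nondecreasing map
$$\psi(X)=\begin{cases}\lambda X&\text{if }X\le a,\\ \max(X,b)&\text{otherwise.}\end{cases}$$
We construct new local runs and $\sigma$-schedules such that each value $X=T(e)$ or $X=R(e)$ becomes a value $X'$ with
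$$|X'-\psi(X)|\le5\rho'\gamma\,\psi(X).\tag{3}$$
Since $\psi$ is nondecreasing, the result is a $(\sigma,\kappa)$-timing. Lemma 1 then makes it a $(\sigma\kappa^{4n},1)$-timing. The construction multiplies $\ell_p$ by $\lambda$ for near processes and leaves it unchanged for far ones.

Fix a process and drop its index. If it is near and $D<1$, all its values $X$ are at most $a$. We then dilate its dates and its schedule by $\lambda$. This dilation of dates extends to a rescheduling, because $\lambda D<1$.

Otherwise $D\ge b/\gamma$. Let $a_0,b_0$ be the local lengths of the initial portions of real lengths $a,b$. Let $a_1,b_1$ be those of the final portions. For $i=0,1$, we have $a_i\ge a/\rho'$ and $\lambda a_i\le\gamma b<b_i\le b$. Choose a rescheduling $\varphi$, with $D'=\varphi(D)$, such that:

1. $\varphi(t)=\lambda t$ for $0\le t\le a_0$, and $\varphi(D-u)=D'-\lambda u$ for $0\le u\le a_1$.
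2. $\varphi$ is the identity outside the integer translates of $(0,b_0)$ and $(D-b_1,D)$.
3. The finitely many events in $(a_0,b_0)$ are mapped within $\gamma b$ of $b_0$. Those in $(D-b_1,D-a_1)$ are mapped within $\gamma b$ of $D-b_1$.

For a far process, the two intervals in condition 2 are disjoint modulo $1$, so $\varphi$ exists and $D'=D$. For a near process, condition 1 amounts to $\varphi(t)=\lambda t$ on $[\ell-a_1,a_0]$. This interval contains $[0,\ell]$ and its image lies inside $(\ell-b_1,b_0)$, so $\varphi$ exists again. In both cases $0\le D'-D\le\gamma b$, and no date moves by more than $b$.

Extend the old schedule $f$ with slope $1$ beyond $D$. The new schedule $f'$ has the same slope as $f$, except on the first $\lambda a_0$ and the last $\lambda a_1$ units of $[0,D']$. There it is a copy, dilated by $\lambda$, of the first $a_0$ and the last $a_1$ units of $f$ on $[0,D]$. Each exceptional interval has length at most $\gamma b$. So, at any given local date, the elapsed and the remaining real time each change by at most $3\rho'\gamma b$.

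We now check (3).

- If $X\le a$, then $X'=\lambda X$.
- If $a<X\le b$, condition 3 gives $|X'-b|\le4\rho'\gamma b$.
- Let $X>b$, and let $w\le X$ be the local distance from the event to the start (for $T$) or to the end (for $R$). If the event moves, condition 2 implies $w\ge1-b$ for a near process and $w\ge\ell-b$ for a far one. In both cases $w\ge b/(2\gamma)$, so the event moves by at most $b\le2\gamma X$. Hence $|X'-X|\le3\rho'\gamma b+2\rho'\gamma X\le5\rho'\gamma X$.

*Iteration.* Start with $L=1$. In each round, let $m$ be the largest $\ell_p$ below $L$, or $0$ if there is none.

- If $m\ge\gamma^3L$, replace $L$ by $m$.
- If $0<m<\gamma^3L$, magnify with $a=m/\gamma$, $b=\gamma L$ and $\lambda=\gamma^3L/m$. The processes with $\ell_p\ge L$ are far and the others are near. The value $m$ becomes $\gamma^3L$. Replace $L$ by $\gamma^3L$.
- If $m=0$, magnify with $a=0$, $b=\gamma L$ and $\lambda=1$, and stop.

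Each round of the first two kinds increases the number of processes with $\ell_p\ge L$. There are thus at most $n+1$ magnifications, so the drift stays at most $\rho'$. The last magnification has $b\ge\gamma^{3n+1}$, and by (3) it makes every nonzero value at least $b/2$.

Every nonzero local distance from an event to an end of its run is then at least $\theta=\gamma^{3n+1}/(2\rho')$. The final use of Lemma 1 preserves local runs, and real durations are at least local ones. So $\theta$ has the required property. ∎

### B.2 Proof of the Tower Lemma

The *content* of a counter is the number of its increments since its last zero test, or since the start. The automaton $\mathcal C$ decrements a counter only by *draining* it. This is a loop that repeats a decrement followed by a body that does not touch this counter. The loop exits nondeterministically and ends with a zero test. On a $\nu$-plausible path, draining content $u$ executes the body between $u/\nu$ and $\nu u$ times.

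*Exponentiation.* The procedure $\mathsf{Up}(x)$ uses two empty scratch counters $y,z$ and the constant $G=2^\nu\nu^2$:

```
y++;  drain x { drain y { increment z G times };  drain z { y++ } }
```

It then exchanges the roles of $x$ and $y$ in the finite control, so the scratch counters are empty again. On a $\nu$-plausible path, each outer iteration multiplies the content of $y$ by a factor between $2^\nu$ and $2^\nu\nu^4$. Hence $\mathsf{Up}$ turns content $u$ into content between $2^u$ and $2^{cu}$, where $c=5\nu^2$.

*Levels.* Put $l_0=u_0=c$, $l_{m+1}=2^{l_m}$ and $u_{m+1}=2^{cu_m}$. A counter has *level* $m$ if it was filled with $c$ increments and then passed $m$ times through $\mathsf{Up}$. Its content then lies in $[l_m,u_m]$.

We have $l_{m+1}\ge2cu_m$ for all $m$. For $m=0$ this reads $2^c\ge2c^2$, which holds as $c\ge20$. For the induction step,
$$l_{m+2}\ge2^{2cu_m}=u_{m+1}^2\ge2cu_{m+1}.$$
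So contents at different levels differ by a factor greater than $\nu^2$.

*Reading a level.* To read a counter $x$ of level $m$, bring an empty counter $x'$ to level $0$. Repeat, a guessed number $m'$ of times, $\mathsf{Up}(x')$ followed by a given body. Finally drain $x$ and $x'$ together, decrementing both in each iteration and testing both at the end. On a $\nu$-plausible path their contents are within a factor $\nu^2$, so $m'=m$. The body is therefore executed exactly $m$ times.

*Simulation.* Counter values $(i,j)$ of $\mathcal M$ are represented by one counter of level $m=2^i3^j$. To simulate an instruction, $\mathcal C$ guesses the outcome of its test, if any, and reads this counter. The body keeps its number of executions modulo $6$ in the finite control. It applies $\mathsf{Up}$ to a third counter, started at level $0$, so as to bring it to level $2m$, $3m$, $m/2$, $m/3$ or $m$, as the instruction requires. The final remainder verifies the guessed outcome. The third counter then holds the new configuration. The automaton uses five counters, and it accepts when $\mathcal M$ halts.

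Every $\nu$-plausible accepting path thus follows a halting computation of $\mathcal M$. Conversely, if $\mathcal M$ halts, make all guesses correctly and drain all counters exactly. Counters of equal level then have equal content, and the path is $1$-plausible. ∎
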